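# A short proof that ∃GuaranteeNash is NEXP-complete for two-player Boolean games

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

In a Boolean game each player sets some propositional variables and wins if a goal formula comes out true. Ianovski proved that it is NEXP-complete to decide whether a two-player Boolean game has a mixed equilibrium meeting given lower bounds on the payoffs.

We give a short proof of this theorem, directly from Turing machines. Both players name an entry of a computation table. The first wants the two entries to have different positions and to be consistent, while the second only wants to copy the first. No gadget games are needed, and the analysis of equilibria comes down to the fact that if $N$ numbers are each at most $1/N$ and sum to $1$, then they all equal $1/N$.

# 1 INTRODUCTION

> *Imitation is the sincerest of flattery.*
>
> — Charles Caleb Colton, Lacon

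A player with $n$ propositional variables has $2^n$ pure strategies, so a single mixed strategy has room for an exponentially long computation. Ianovski and Ong [2] turned this observation into a hardness proof for Boolean games with six players. The main theorem of Ianovski's thesis ([1], Theorem 4.2.1) brings the number of players down to two.

Such a proof must make the players describe the whole computation, and it must check that the description is correct. In [1] the first task takes a weighted game of hide-and-seek, a zero-sum gadget that simulates the weights, and Gerschgorin's circle theorem. The second takes a case analysis of the $2\times2$ squares of the computation table. Both become easy once Player Two is asked to do nothing except imitate Player One.

### *Contribution*

We prove that ∃GuaranteeNash is NEXP-complete for two-player Boolean games. The hardness proof consists of a counting argument (Lemma 3.2.2) and a six-line goal formula. It uses no lemma of [1] and no previously known complete problem. Membership in NEXP is proved as usual, by linear programming.

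## 1.1 THE PLAN OF THE PAPER

Section 2 gives the definitions and discusses earlier work. Section 3 provides two formulae and the lemma on imitation. Section 4 proves the theorem, and Section 5 compares the proof with the original.

# 2 PRELIMINARIES

## 2.1 FRAMEWORK

**Definition 2.1.1.** A *two-player Boolean game* consists of disjoint finite sets of variables $\Phi_1,\Phi_2$ and propositional formulae $\gamma_1,\gamma_2$ over $\Phi_1\cup\Phi_2$. A *pure strategy* of Player $i$ is a truth assignment to $\Phi_i$. The utility $u_i$ is $1$ if the two chosen assignments together satisfy $\gamma_i$, and $0$ otherwise.

A *mixed strategy* is a probability distribution over pure strategies. The players randomise independently, and $u_i$ extends to mixed profiles by expectation. A profile $(\sigma,\tau)$ is an *equilibrium* if neither player can gain by changing strategy alone. ■

As in [1], Player One is "he" and Player Two is "she". The problem of interest is the following, with rationals written as fractions in binary.

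| ∃GuaranteeNash | |
|---|---|
| Input: | A two-player Boolean game $G$ and rationals $v_1,v_2$. |
| Output: | YES if some equilibrium of $G$ has $u_1\ge v_1$ and $u_2\ge v_2$, NO otherwise. |

We use two standard results. The first holds because the utility of a mixed strategy is an average of the utilities of the pure strategies in its support. The second is needed only for membership in NEXP.

**Fact 2.1.2.** *A profile is an equilibrium if and only if every pure strategy in each player's support is a best response to the opponent's mixed strategy. Each such pure strategy then earns exactly that player's equilibrium utility.*

**Theorem 2.1.3** (Khachiyan [11])**.** *Whether a finite system of non-strict linear inequalities with rational coefficients has a real solution can be decided in polynomial time. If it has one, it has a rational one.*

## 2.2 EARLIER WORK

Schoenebeck and Vadhan [4] proved that the problem is NEXP-complete for two-player games whose payoffs are computed by circuits. Boolean games are a special case of these, so hardness does not carry over. For Boolean games it was proved with six players in [2], and with two in [1] and the subsequent article of Ianovski and Ong [3]. From this work we keep the idea of reading a mixed strategy as a computation table in the style of Cook [9]. The encodings of equality and successor and the membership argument are standard, and versions of them appear in [1].

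Gilboa and Zemel [5] used cliques to prove hardness results about equilibria of games in normal form. McLennan and Tourky [6] simplified their proofs by means of *imitation games*, in which Player Two wins by copying Player One. Codenotti and Štefankovič [7] proved NP-hardness results for imitation games with payoffs in $\{0,1\}$. That the imitator's support lies inside her opponent's is a basic observation of this literature.

Our threshold comes from the theorem of Motzkin and Straus [8]: in a graph with clique number $N$, the largest probability that two independent, identically distributed vertices are adjacent is $1-1/N$. Lemma 3.2.2 combines the observation on imitation with an easy $N$-partite case of this theorem, which we prove directly. Treating mutually consistent local claims as a clique goes back to Karp [10].

What we add is the use of these ideas for Boolean games, together with an encoding of computations for which consistency is a short formula.

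# 3 AUXILIARY RESULTS

## 3.1 INTEGERS AS VARIABLES

We read a sequence of variables $x=(x_0,\dots,x_{k-1})$ as the integer $\sum_i 2^i x_i$. A constant is written as a sequence of $\top$ and $\bot$.

**Fact 3.1.1.** *The relations $x=y$ and $y=x+1$ on $k$-bit integers are expressed by formulae that can be constructed in time polynomial in $k$.*

*Proof.* Equality is $\bigwedge_i(x_i\leftrightarrow y_i)$. Adding one sets the lowest zero bit, clears the bits below it and keeps those above it, so $y=x+1$ is

$$\bigvee_{i<k}\Big(\neg x_i\wedge y_i\wedge\bigwedge_{l<i}(x_l\wedge\neg y_l)\wedge\bigwedge_{l>i}(x_l\leftrightarrow y_l)\Big).$$

Q.E.D.

## 3.2 A GAME OF IMITATION

**Definition 3.2.1.** Let $S$ be a finite set partitioned into $N$ *blocks*. Let $R$ be a binary relation on $S$, not necessarily symmetric, such that $R(s,s')$ is false whenever $s$ and $s'$ lie in the same block. A *full clique* is a set $T$ containing exactly one element of each block, such that $R(s,s')$ holds for all distinct $s,s'\in T$.

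In the *imitation game* of $R$, Player One chooses $s\in S$ and Player Two chooses $s'\in S$. Player One gets $1$ if $R(s,s')$ holds and $0$ otherwise. Player Two gets $1$ if $s=s'$ and $0$ otherwise. ■

**Lemma 3.2.2.** *The imitation game of $R$ has an equilibrium with $u_1\ge 1-1/N$ if and only if $R$ has a full clique.*

*Proof.* Suppose $T$ is a full clique, and let both players randomise uniformly over $T$. Then $u_1=1-1/N$ and $u_2=1/N$. Any pure strategy of Player One loses against the member of $T$ in its own block, so it earns at most $1-1/N$. Any pure strategy of Player Two equals at most one member of $T$, so it earns at most $1/N$. Hence the profile is an equilibrium.

Conversely, let $(\sigma,\tau)$ be an equilibrium with $u_1\ge1-1/N$, and take any $s$ with $\tau(s)>0$. Playing $s$ earns Player Two $\sigma(s)$. As $s$ is a best response for her, it maximises $\sigma$, and so $\sigma(s)>0$. By Fact 2.1.2, playing $s$ against $\tau$ therefore earns Player One at least $1-1/N$. Writing $B(s)$ for the block of $s$, we obtain

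$$\tau\big(B(s)\big)\;\le\;\tau\big(\{s' : R(s,s')\text{ is false}\}\big)\;\le\;\frac1N\qquad\text{whenever }\tau(s)>0.\tag{$*$}$$

Thus no block has weight greater than $1/N$ under $\tau$. The $N$ weights sum to $1$, so each is exactly $1/N$, and both inequalities in $(*)$ are equalities. It follows that $R(s,s')$ holds whenever $s$ and $s'$ are in the support of $\tau$ and lie in different blocks. Choosing one element of the support from each block gives a full clique. Q.E.D.

# 4 TRYING THE HANDLE

## 4.1 THE MACHINE

Fix a language $L\in\mathrm{NEXP}$ and a nondeterministic one-tape Turing machine $M$ that accepts it in time $2^{n^{O(1)}}$. The cells are numbered $0,1,2,\dots$, and the head starts on cell $0$ and never tries to move to the left of it. States and tape symbols are identified with natural numbers. The initial state is $q_0$ and the accepting state is $q_{\mathrm{acc}}$.

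Let $\Delta$ be the set of rules. A rule $(r,b,r',b',d)$ allows $M$, on reading $b$ in state $r$, to enter state $r'$, write $b'$, and move by $d\in\{-1,0,1\}$. We include the rule $(q_{\mathrm{acc}},b,q_{\mathrm{acc}},b,0)$ for every symbol $b$, so that an accepting run can be prolonged at will.

For an input $w$, let $w_j$ be the initial content of cell $j$, which is the blank $\sqcup$ when $j\ge|w|$. Take $k\ge1$, given by a fixed polynomial in $|w|$, such that $K=2^k$ exceeds $|w|$, the running time, and every state and symbol. Then $w\in L$ if and only if $M$ has a run $C_0,\dots,C_{K-1}$ on $w$ whose last configuration has state $q_{\mathrm{acc}}$. Such a run visits only cells below $K$.

## 4.2 AN EQUILIBRIUM WITH A GUARANTEE

**Theorem 4.2.1** (Ianovski [1])**.** ∃GuaranteeNash *is* NEXP*-complete for two-player Boolean games, under polynomial-time many-one reductions.*

*Proof.* For membership, write out the payoff tables, which takes exponential time, and guess sets $X$ and $Y$ of pure strategies for the two players. Consider these linear constraints on $\sigma,\tau,\alpha,\beta$:

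- $\sigma$ and $\tau$ are probability distributions vanishing outside $X$ and $Y$ respectively;
- $u_1(s,\tau)\le\alpha$ for every $s$, with equality for $s\in X$;
- $u_2(\sigma,s')\le\beta$ for every $s'$, with equality for $s'\in Y$;
- $\alpha\ge v_1$ and $\beta\ge v_2$.

By Fact 2.1.2, the required equilibrium exists if and only if some guess makes this system solvable. By Theorem 2.1.3, solvability can be tested in exponential time.

For hardness we reduce from $L$. Given $w$, let $S=\{0,\dots,K-1\}^5$. An *entry* $s=(t,j,q,h,a)\in S$ stands for the claim

> at time $t$ the state is $q$, the head is on cell $h$, and cell $j$ holds the symbol $a$.

Partition $S$ into $N=K^2$ blocks according to the *position* $(t,j)$. For $s=(t,j,q,h,a)$ and $s'=(t',j',q',h',a')$, let $R(s,s')$ be the conjunction of the following conditions.

$$
\begin{array}{ll}
\mathit{Apart}: & \neg(t=t'\wedge j=j'),\\[2pt]
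\mathit{Row}: & t=t'\;\to\;(q=q'\wedge h=h'),\\[2pt]
\mathit{Start}: & t=0\;\to\;(q=q_0\wedge h=0\wedge a=w_j),\\[2pt]
\mathit{Keep}: & (t'=t+1\wedge j'=j\wedge j\ne h)\;\to\;a'=a,\\[2pt]
\mathit{Move}: & (t'=t+1\wedge j'=j\wedge j=h)\;\to\;(q,a,q',a',h'-h)\in\Delta,\\[2pt]
\mathit{Accept}: & t=K-1\;\to\;q=q_{\mathrm{acc}}.
\end{array}
$$

By *Apart*, $R$ is false within each block, as Definition 3.2.1 requires.

**Lemma 4.2.2.** *$R$ has a full clique if and only if $w\in L$.*

*Proof.* Given an accepting run $C_0,\dots,C_{K-1}$, take at each position the entry whose claim is true of that run. Any two distinct such entries satisfy all six conditions.

Conversely, take a full clique. By *Row*, its entries with time $t$ share a state $q$ and a head position $h$. Let $C_t$ be the configuration with this state and head position in which each cell $j<K$ holds the symbol of the entry at $(t,j)$, and all other cells are blank.

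Since $N>1$, every entry of the clique is related by $R$ to another, and so satisfies *Start* and *Accept*. Hence $C_0$ is the initial configuration and $C_{K-1}$ is accepting. For $t<K-1$, apply $R$ to the entries at $(t,j)$ and $(t+1,j)$. By *Keep*, every cell away from the head is unchanged. By *Move*, applied at $j=h<K$, the state, the scanned cell and the head position change according to a rule of $M$. So $C_{t+1}$ follows from $C_t$, and we have an accepting run. Q.E.D.

It remains to write the imitation game of $R$ as a Boolean game $G$. Give each player $5k$ variables, read as five $k$-bit integers. The pure strategies of each player are then exactly the entries. Put

$$\gamma_1=R(s,s'),\qquad\gamma_2=(s=s').$$

Only two expressions in these goals are not directly covered by Fact 3.1.1. The first, $a=w_j$, is

$$\bigwedge_{i<|w|}(j=i\to a=w_i)\;\wedge\;\Big(\big(\bigwedge_{i<|w|}j\ne i\big)\to a=\sqcup\Big).$$

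The second, $(q,a,q',a',h'-h)\in\Delta$, is

$$\bigvee_{(r,b,r',b',d)\in\Delta}\big(q=r\wedge a=b\wedge q'=r'\wedge a'=b'\wedge h'=h+d\big),$$

where $h'=h+d$ stands for $h=h'+1$, $h'=h$ or $h'=h+1$ according as $d$ is $-1$, $0$ or $1$.

Each goal is thus a Boolean combination of $O(|w|+1)$ formulae from Fact 3.1.1. So $G$ and the bounds $(v_1,v_2)=(1-2^{-2k},\,0)$ can be written down in polynomial time. The bound on $u_2$ always holds. By Lemmas 3.2.2 and 4.2.2, some equilibrium meets the bound on $u_1$ if and only if $w\in L$. Q.E.D.

The proof also gives the variant that [1] uses in its later reductions (Corollary 4.2.4 there).

**Corollary 4.2.3.** *Given a two-player Boolean game and a rational $v$, it is* NEXP*-complete to decide whether some equilibrium with rational weights has $u_1\ge v$.*

*Proof.* The same reduction works, because the uniform equilibrium of Lemma 3.2.2 is rational. So does the same algorithm, because a solvable system has a rational solution. Q.E.D.

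## 4.3 DISCUSSION

The encoding is short because Lemma 3.2.2 enforces consistency between every two entries, however far apart they are. An entry can therefore carry the state and head position of its whole row. The conditions on entries are then just the definition of a run, and there is no need to rule out a second head or to treat the edges of the table separately.

Section 4.3 of [1] remarks that hardness persists when $v_1=v_2$. This is not part of the theorem, but it can be recovered with one more variable per player. Call these $z$ and $z'$, change the goals to $\gamma_1\wedge(z\leftrightarrow z')$ and $\gamma_2\vee\neg(z\leftrightarrow z')$, and set both bounds to $v=(1-1/N)/2$. If $T$ is a full clique, uniform play on $T\times\{0,1\}$ is an equilibrium as before, with utilities $v$ and $1-v>v$.

Conversely, let $(\sigma,\tau)$ be an equilibrium with $u_1\ge v>0$. The goals exclude each other, so $u_2<1$. Hence $\sigma$ uses both values of $z$, or Player Two could secure $1$. Every strategy in its support earns $u_1>0$, so $\tau$ uses both values of $z'$. Playing $(s,c)$ earns Player Two $\sigma(s,c)+\Pr_\sigma[z\ne c]$, so once more $\tau(s,c)>0$ implies $\sigma(s,c)>0$, and $(s,c)$ then earns Player One at least $v$. Conditioning $\tau$ on a value of $z'$ that has probability at most $1/2$ gives a distribution on $S$ satisfying $(*)$, and hence a full clique.

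# 5 CONCLUSION

Table 5.1 shows what takes the place of each ingredient of the original hardness proof.

| Task | In [1] | Here |
|---|---|---|
| Arithmetic in logic | Equality, successor, order, addition and subtraction (Section 3.1) | Equality and successor |
| Simulating fractional payoffs | Gadget games of prescribed value, used as subgames (Section 3.2) | Not needed |
| Recognising a run | Markers pointing to the head, and a catalogue of admissible $2\times2$ squares (Lemma 4.2.2) | Five implications restating the definition of a run |
| Covering the whole table | Gerschgorin's theorem (Lemma 4.2.3), followed by a deviation argument | The inequality $(*)$ |

Table 5.1: The ingredients of the two hardness proofs.
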